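\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sT}{\mathscr T}
\newcommand{\sP}{\mathscr P}
\newcommand{\sL}{\mathsf L}
\newcommand{\sd}{\mathsf d}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\bl}{\mathbf l}
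\newcommand{\bo}{\mathbf o}
\newcommand{\one}{\mathbf 1}
\newcommand{\vs}{\varsigma}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\pure}{\mathrm{pure}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wind}{wd}
\DeclareMathOperator{\defect}{def}

\title[Category $\cO$ at roots of unity and in characteristic $p$]{On category $\cO$ for affine Grassmannian slices\\ at roots of unity and in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamnitzer, Tingley, Webster, Weekes and Yacobi identified category $\cO$ of a complex truncated shifted Yangian with modules over a parity KLRW algebra, so that its simple modules are governed by a canonical basis. We extend the equivalence and the canonical basis theorem to Yangians in characteristic $p$ and to their trigonometric analogues at roots of unity. The KLRW algebra is then wrapped around a cylinder. We prove that this cylindrical algebra is mixed in characteristic zero, for every slice of type ADE and for many pairs of weights of Kac--Moody type. This gives a Kazhdan--Lusztig type formula for the weight multiplicities of all simple modules in category $\cO$, at roots of unity of every order and in all large characteristics.
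\end{abstract}

\maketitle

\section{Introduction}

\subsection{Truncated shifted Yangians and canonical bases}
Let $\mathfrak g$ be a simply-laced Kac--Moody algebra with bipartite Dynkin diagram, let $\lambda$ be a dominant weight, and let $\mu<\lambda$. The main theorem of \cite{KTWWY} is an equivalence between category $\cO$ of the truncated shifted Yangian $Y^\lambda_\mu(\mathbf R)$ over $\C$ and modules over a parity KLRW algebra. KLRW algebras are mixed, and their indecomposable projectives give canonical bases \cite{WebCB}. The equivalence therefore determines all simple modules and their weight multiplicities \cite[\S5.2]{KTWWY}.

The algebra $Y^\lambda_\mu(\mathbf R)$ consists of difference operators, and it matters for this result that the underlying shift has infinite order. The shift has finite order for the Yangian in characteristic $p$, and for its trigonometric analogue at a root of unity.

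\begin{Question}
What are the simple modules in category $\cO$, and their weight multiplicities, when the shift has finite order?
\end{Question}

In type A this is a relative of Lusztig's conjectures on modular representations.

\subsection{The main theorem}
We work over an algebraically closed field $k$, with a shift $z\mapsto z+1$ or $z\mapsto\zeta z$. Let $n$ be its order, with $n=0$ if the order is infinite. An integral set of parameters $\mathbf R$ determines a KLRW category $\sT$, drawn on a circle of length $n$, and a full subcategory $\sP\subset\sT$ of parity objects (Section \ref{sec:back}).

\begin{Definition}
The pair $(\lambda,\mu)$ is \textbf{good} if $\langle\mu,\beta\rangle+(\beta,\beta)\ge2$ for all $\beta$ in the root lattice with $0<\beta\le\lambda-\mu$. If the form $(\ ,\ )$ is not positive semidefinite, we require strict inequality.
\end{Definition}

In finite type the pair is good whenever $\mu$ is dominant, so every affine Grassmannian slice of type ADE is covered. In affine type it is good whenever $\mu$ is dominant of level at least $2$. In any type it is good if $\mu$ is sufficiently dominant compared with $\lambda-\mu$.

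\begin{Theorem}\label{th:main}
Let $\mathbf R$ be an integral set of parameters.
\begin{enumerate}
\item For every $k$ and $n$, category $\cO$ is equivalent to the category of $\sP$-modules which are nilpotent, locally finite dimensional and bounded above.
\item If $n>0$, the pair $(\lambda,\mu)$ is good and $\operatorname{char}k=0$, then $\sT$ is mixed.
\item Let $n>0$ and let $(\lambda,\mu)$ be good. There is a bound $p_0$, depending only on $\mathfrak g,\lambda,\mu$, such that if $\operatorname{char}k=0$ or $\operatorname{char}k>p_0$, then the simple objects of $\cO$ and all their weight multiplicities are given by the periodic canonical basis $\{\bl_b\}$ of Theorem \ref{th:KL}.
\end{enumerate}
\end{Theorem}

The functions $\bl_b$ are computed by a Kazhdan--Lusztig recursion. Its only input is the dual canonical basis of a tensor product of representations of $\mathfrak g$. For $k=\C$ and $n=0$, part (1) is the main theorem of \cite{KTWWY}. Since the recursion does not involve the field, we obtain an analogue of the theorem of Andersen, Jantzen and Soergel \cite{AJS}.

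\begin{Corollary}
Let $(\lambda,\mu)$ be good and $p>p_0$. The simple objects of $\cO$ for the Yangian in characteristic $p$ have the same characters as those for the trigonometric algebra at a primitive complex $p$th root of unity, with the corresponding parameters.
\end{Corollary}

We do not estimate $p_0$. We also do not obtain a character formula for pairs which are not good. For such pairs the morphism spaces of $\sT$ need not even be bounded below in degree.

\subsection{Relation to earlier work}
The equivalence of \cite{KTWWY} has been extended to all quivers in \cite{KWWY}, and to quantum affine algebras of non-symmetric type in \cite{VV25}. Its Grothendieck groups are studied in \cite{KLLPW}. All of these works concern shifts of infinite order.

In characteristic $p$, Webster introduced cylindrical KLRW algebras and proved that they control weight modules \cite{WebI}, \cite[Theorem 8.11]{WebII}. Part (1) of Theorem \ref{th:main} is a graded form of his theorem, proved by his method. The new results are parts (2) and (3). Their closest precedent is the proof by Bezrukavnikov and Mirkovi\'c \cite{BM} of Lusztig's conjectures for Springer fibres, which bears on slices of type A through their identification with Slodowy varieties. Modular shifted Yangians of type A are studied in \cite{GT}, and modular categories $\cO$ for symplectic resolutions in \cite{Losev}. Our argument does not need a symplectic resolution, and most slices of types D and E have none.

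\subsection{Outline of the proof of Theorem \ref{th:main}}
Part (1) is proved in Section \ref{sec:equiv}, and (3) is deduced from (2) in Section \ref{sec:KL}.

Planar KLR algebras are mixed because they are Ext algebras of semisimple complexes on spaces of quiver representations \cite{VV11}. On the cylinder these spaces become loop spaces, where the decomposition theorem is not available. In Section \ref{sec:moduli} we replace them by moduli spaces of quiver representations in parabolic bundles on $\mathbb P^1$. The idea of using such global models comes from \cite{FFKM,Yun}, and our dimension estimate is modelled on the smallness of Laumon's resolution \cite{Kuz}.

The resulting Ext algebra is mixed, but it is too large. It contains tautological classes of the moduli space, and Hecke correspondences at moving points of the curve. In Section \ref{sec:mixed} we show that these extra classes have positive degree and are central up to lower terms. The hard Lefschetz theorem then forces every simple module of the large algebra to stay simple over $\sT$.

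\section{Background}\label{sec:back}

\subsection{Notation}
Let $I$ be the Dynkin diagram, divided into even and odd vertices, and order it with the even vertices first. Write $\lambda=\sum\lambda_i\varpi_i$ and $\lambda-\mu=\sum m_i\alpha_i$. We normalize $(\alpha_i,\alpha_i)=2$ and $\langle\varpi_i,\alpha_j\rangle=\delta_{ij}$. Let $m=\sum m_i$, and let $c_1\le\dots\le c_m$ be the list in which $i$ occurs $m_i$ times. Let $\Sigma$ be the group of permutations preserving this list. For $\xi\in\R^m$ put
\[
\wt(\xi)=\Big(\sum_{c_a=i}\xi_a\Big)_{i\in I},\qquad Q=\{\xi\in\Z^m:\wt(\xi)=0\},\qquad W_\ell=\Sigma\ltimes\ell Q .
\]
We write $t_\xi$ for translation by $\xi$, and $\hgt$ for the sum of the coordinates of a vector.

In the \textbf{additive case}, let $\mathbb G=k$, $\vs(z)=z+1$ and $o=0$. In the \textbf{multiplicative case}, let $\mathbb G=k^\times$, $\vs(z)=\zeta z$ and $o=1$. So $n$ is the order of $\vs$. An \textbf{integral set of parameters} consists of multisets $R_i\subset\vs^\Z(o)$ of size $\lambda_i$. Put $p_i(z)=\prod_{r\in R_i}(z-r)$. Let $w_{i,j}$ be the multiplicity of $\vs^j(o)$ in $R_i$, and put $\lambda^{(j)}=\sum_iw_{i,j}\varpi_i$.

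For $\xi\in\Z^m$ define
\[
\sd(\xi)=\sum_a\lambda_{c_a}|\xi_a|-\sum_{a<b}(\alpha_{c_a},\alpha_{c_b})\,|\xi_a-\xi_b| .
\]
The \textbf{layers} of $\xi$ are the non-zero vectors among $\one_{\{a:\xi_a\ge l\}}$ and $-\one_{\{a:\xi_a\le-l\}}$, listed for $l\ge1$. Their sum is $\xi$, and $\sd$ is additive on them. If $\beta=\sum_{a\in A}\alpha_{c_a}$, then $\sd(\pm\one_A)=\langle\mu,\beta\rangle+(\beta,\beta)$. A non-zero element of $Q$ has at least two layers. Hence, for a good pair,
\begin{equation}\label{eq:good}
\sd(\xi)\ge2\max_a|\xi_a|\quad(\xi\in\Z^m),\qquad\qquad\sd(\xi)\ge4\quad(0\ne\xi\in Q).
\end{equation}

\subsection{Two categories defined by walls}
Following Webster, we think of a string diagram as a path in $\R^m$. We define categories $\sY$ and $\sT$ from the following data.
\[
\begin{array}{c|c|c}
 &\sY&\sT\\ \hline
\text{ring }P&k[\mathbb G^m]&k[y_1,\dots,y_m]\\
\text{group}&W_1,\quad t_\xi(z_a)=\vs^{\xi_a}(z_a)&W_n,\quad t_\xi(y_a)=y_a\\
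\text{label of the wall }x_a=j&p_{c_a}(\vs^jz_a)\quad(j\in\Z)&y_a^{w_{c_a,j}}\quad(j\in\Z)\\
\text{label of the wall }x_a-x_b=j&\vs^j(z_a)-z_b\quad(j\in\Z)&y_a-y_b\quad(j\in n\Z)
\end{array}
\]
In both cases $\Sigma$ permutes the variables. Crossing a wall with label $\alpha$ gives the following element of the skew group algebra over $\Frac(P)$.
\begin{itemize}
\item For $x_a=j$, it is $\alpha$ if $x_a$ decreases and $1$ otherwise.
\item For $x_a-x_b=j$ with $c_a$ odd and adjacent to $c_b$, it is $\alpha$ if $x_a-x_b$ increases and $1$ otherwise.
\item For $x_a-x_b=j$ with $c_a=c_b$, it is $\alpha^{-1}(1-s)$, where $s$ is the reflection in the wall.
\item For the remaining walls it is $1$.
\end{itemize}
We call walls of the first two kinds \textbf{matter walls}, and those of the third kind \textbf{root walls}.

The objects of each category are the points of $\R^m$ lying on no wall. Morphisms are elements of the skew group algebra. They are generated by $P$, the group elements $g\colon x\to gx$, the element $1$ between points of one chamber, and the wall crossings. A module is a linear functor to vector spaces.

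Fix $x_0$ with $\frac12<x_{0,1}<\dots<x_{0,m}<1$. Allowing all translations $t_\xi$ with $\xi\in\Z^m$ in the definition of $\sY$ gives a category graded by $\deg t_\xi=-\wt(\xi)$. The \textbf{flag Yangian} $F$ is the endomorphism algebra of $x_0$ in this category.

In the additive case over $\C$, the operators above are those of the KLR Yangian algebra, written in the variables $2z_a$ for even $c_a$ and $2z_a+1$ for odd $c_a$. So $F$ is the flag Yangian of \cite[\S\S4.3--4.5]{KTWWY}, which is Morita equivalent to $Y^\lambda_\mu(\mathbf R)$. The multiplicative case is its trigonometric analogue; compare \cite{FT}.

\begin{Definition}
\textbf{Category $\cO$} consists of the $\Z^I$-graded $F$-modules $M$ such that $M_d=0$ for $\hgt(d)\gg0$, and each $M_d$ is a sum of finite dimensional generalized eigenspaces $M_\nu$ for $P$. The eigenvalues are $z_a=\vs^{\nu_a}(o)$, where $\nu\in\Z^m$ and $\wt(\nu)=d$.
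\end{Definition}

The \textbf{parity category} $\sP$ is the full subcategory of $\sT$ on the objects $x_0+\nu$, for $\nu\in\Z^m$. For $n=0$ it is the metric KLRW algebra of \cite[\S3.6]{KTWWY}, which is Morita equivalent to the parity KLRW algebra. For $n>0$, a $\sT$-module is a module over the cylindrical KLRW algebra of \cite{WebII} which is graded by winding numbers.

\subsection{Bases and gradings}
A gallery of chambers is \textbf{minimal} if it crosses no wall twice. We use the following basis theorem \cite[Lemma 8.10]{WebII}.

\begin{Proposition}\label{prop:basis}
For each $g\in W_n$ choose any minimal gallery from $u$ to $g^{-1}u'$, and let $\psi_g$ be the product of its crossings. Then the elements $g\psi_g$ form a basis of $\sT(u,u')$ as a right $P$-module.
\end{Proposition}

This holds over $\Z$ and over every field. Indeed, the KLRW relations have integer coefficients and straighten any product into this form, and independence follows from triangularity in the skew group algebra.

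We grade $\sT$ as usual. Each $y_a$ has degree $2$, and a root crossing has degree $-2$. A matter crossing in either direction has degree equal to the polynomial degree of its label. The other generators have degree $0$. For $u,u'$ in a bounded set, a minimal gallery from $u$ to $u'+n\xi$ has degree $\sd(\xi)+O(1)$. So for a good pair each $\sT(u,u')$ is bounded below and has finite dimensional graded pieces.

\begin{Definition}
A graded module $M$ is \textbf{balanced} if every $\dim_qM(u)$ is invariant under $q\mapsto q^{-1}$. A graded category or algebra is \textbf{mixed} if every graded simple module has a balanced shift, and the radical of the projective cover of a balanced simple module has only composition factors $q^cL'$ with $L'$ balanced and $c>0$.
\end{Definition}

Graded quotients of a mixed algebra are mixed.

\section{Weight modules and the parity category}\label{sec:equiv}

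Here is the precise form of Theorem \ref{th:main}(1).

\begin{Theorem}\label{th:equiv}
There is an equivalence $M\mapsto M^o$ from $\cO$ to the category of $\sP$-modules whose values are finite dimensional, have nilpotent action of the $y_a$, and vanish on $x_0+\nu$ for $\hgt(\nu)\gg0$. It satisfies $M^o(x_0+\nu)\cong M_\nu$.
\end{Theorem}

\begin{proof}
A graded $F$-module is the same as a module over the full subcategory of $\sY$ on the points $x_0+\nu$, with $t_\nu$ identifying $M_{\wt(\nu)}$ and $M(x_0+\nu)$. The condition on eigenvalues becomes the condition that they lie in the $W_1$-orbit of $\bo=(o,\dots,o)$. The stabilizer of $\bo$ is $W_n$. Let $M^o(x)$ be the generalized eigenspace of $M(x)$ at $\bo$, so that $M^o(x_0+\nu)\cong M_\nu$.

Let $P_\bo$ be the local ring of $P$ at $\bo$. Consider a finite sum $\phi=\sum gf_g$ in $\sY(x,x')\otimes_PP_\bo$. The ring $P\otimes P_\bo$ acts on its $g$-term through the map $h\otimes h'\mapsto g^{-1}(h)h'$. The kernels of these maps for $g$ and $g'$ are comaximal if $g\bo\ne g'\bo$. So for each point $\mathbf z$ of the orbit, the component $\sum_{g\bo=\mathbf z}gf_g$ again lies in $\sY(x,x')\otimes_PP_\bo$. It maps $M^o(x)$ to the generalized eigenspace of $M(x')$ at $\mathbf z$.

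The components with $\mathbf z=\bo$ form a category $\sY^o$. Every other component is one of these followed by a translation, and translations identify all eigenspaces with eigenspaces at $\bo$. Hence $M\mapsto M^o$ is an equivalence onto nilpotent modules over the corresponding full subcategory of $\sY^o$. Its inverse has value $\bigoplus_{\xi\in Q/nQ}M^o(x+\xi)$ at $x$.

It remains to identify $\sY^o$. It is generated by $P_\bo$, $W_n$ and the components of the crossings. Put $y_a=z_a-o$. The label of $x_a=j$ is a unit of $P_\bo$ times $y_a^{w_{c_a,j}}$. The label of $x_a-x_b=j$ is $y_a-y_b$ if $j\in n\Z$, and is a unit otherwise. For a root wall with $j\in n\Z$ we have $s\in W_n$, so the crossing is its own component. For a root wall with $j\notin n\Z$, the components are the unit $\alpha^{-1}$ and a unit times $s$.

Thus $\sY^o$ is $\sT$ with $P$ localized at the origin. Localization does not change the nilpotent modules.
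\end{proof}

\section{Standard modules and the canonical basis}\label{sec:KL}

From now on $n>0$.

\subsection{Standard modules}
We cut the circle at $\frac12$, and only use objects with no coordinate in $\frac12+\Z$. The \textbf{winding number} of $u$ is $\wind(u)=\wt\big(\lfloor(u_a-\tfrac12)/n\rfloor\big)_a\in\Z^I$. Translation by $n\xi$, for $\xi\in\Z^m$, is an autoequivalence of $\sT$. We write $M[d](u)=M(u-n\xi)$ if $\wt(\xi)=d$, and use the same notation for functions on objects.

The walls meeting the window $(\frac12,n+\frac12)^m$ are $x_a=x_b$ and $x_a=j$ for $1\le j\le n$. We call them \textbf{planar}. Together with $P$ and $\Sigma$, their crossings generate a subcategory $\sT^\pl$ whose objects lie in the window. This is the KLRW algebra of the sequence $(\lambda^{(1)},\dots,\lambda^{(n)})$. For any object $v$, let $\bar v$ be a point of the window on the same side as $v$ of every planar wall.

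A $\sT^\pl$-module is \textbf{cyclotomic} if it vanishes on objects having a coordinate greater than $n$. Over any field, the number of simple cyclotomic modules $\sL_b$ is the dimension of the $\mu$-weight space of $\bigotimes_jV(\lambda^{(j)})$ \cite[Theorem B]{WebKI}. They are finite dimensional, and we give them their balanced gradings. In characteristic zero their graded characters are linearly independent and form the dual canonical basis \cite[Theorem 8.7]{WebCB}.

Define the \textbf{standard module} $\Delta_b=\sT\otimes_{\sT^\pl}\sL_b$.

\begin{Lemma}\label{lem:standard}
The graded character $\dim_q\Delta_b(u)$ is
\begin{equation}\label{eq:delta}
\bd_b(u):=\sum_{v\in u+nQ}q^{\partial(v)}\dim_q\sL_b(\bar v),
\end{equation}
where only points $v$ with all $v_a<n$ contribute, and
\[
\partial(v)=\sum_a\ \sum_{v_a<j\le0}w_{c_a,j}-\sum_{a<a'}(\alpha_{c_a},\alpha_{c_{a'}})\Big\lfloor\frac{|v_a-v_{a'}|}n\Big\rfloor .
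\]
\end{Lemma}

\begin{proof}
Let $u_0$ lie in the window. Only planar walls separate $u_0$ from $\bar v$, and only non-planar walls separate $\bar v$ from $v$. So there is a minimal gallery from $u_0$ to $v$ through $\bar v$. Using such galleries in Proposition \ref{prop:basis} gives an isomorphism of right $\sT^\pl$-modules
\[
\sT(-,u)\cong\bigoplus_{v\in u+nQ}\sT^\pl(-,\bar v).
\]
The summand indexed by $v$ is generated by a minimal gallery from $\bar v$ to $v$. If all $v_a<n$, this gallery has degree $\partial(v)$. Otherwise $\sL_b(\bar v)=0$.
\end{proof}

In particular $\Delta_b(u)$ is finite dimensional, and vanishes unless $\wind(u)\le0$ in every coordinate. The part of $\Delta_b$ with winding number $0$ is $\sL_b$, and it generates $\Delta_b$. So $\Delta_b$ has a unique simple quotient $L_b$, and this quotient is graded.

\begin{Lemma}\label{lem:simples}
Under Theorem \ref{th:equiv}, the simple objects of $\cO$ are the non-zero restrictions to $\sP$ of the modules $L_b[d]$. These are pairwise non-isomorphic.
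\end{Lemma}

\begin{proof}
Restriction to a full subcategory gives a bijection from the simple modules which it does not kill to the simple modules of the subcategory. So let $L$ be a simple $\sT$-module whose restriction is non-zero and lies in $\cO$. We must show that $L\cong L_b[d]$ for some $b,d$.

Choose $u_0=x_0+\nu$ of maximal height with $L(u_0)\ne0$. Then $L(u)$ is spanned by the images of $L(u_0)$ under minimal galleries from $u_0$ to points $v\in W_nu$.

Let $c=\max|u_{0,a}|$. If some coordinate of $v$ is large enough, there is an interval of length $2c+n$ lying between $c+n$ and $\max v_a$ which contains no $v_a$. Let $A$ index the coordinates above this interval. Each function $x_a$ and $x_a-x_{a'}$ is then monotone on the sequence $u_0,\ u_0+n\one_A,\ v$. So we may take the gallery through $u_0+n\one_A$. This is a parity object of greater height, and $L$ vanishes there.

Thus only points $v$ with coordinates bounded above contribute. It follows that $L(u)$ is finite dimensional, and is zero for $\hgt\wind(u)\gg0$. After translating, we may assume that $L$ is non-zero in winding number $0$ and vanishes when $\hgt\wind(u)>0$. A coordinate in $(n,n+\frac12)$ can be moved across $n+\frac12$ by an isomorphism. Therefore the restriction of $L$ to $\sT^\pl$ is cyclotomic. It contains some $\sL_b$, and adjunction gives a surjection $\Delta_b\to L$.
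\end{proof}

\subsection{The character formula}
We now deduce Theorem \ref{th:main}(3) from Theorem \ref{th:main}(2). In the next statement, $\bd_b$ is defined by \eqref{eq:delta} using the dual canonical basis.

\begin{Theorem}\label{th:KL}
Let $(\lambda,\mu)$ be good. For each $b$ there is a unique function $\bl_b$ from objects to $\Z[q^{\pm1}]$ whose values are invariant under $q\mapsto q^{-1}$ and which satisfies
\[
\bl_b\ \in\ \bd_b+\sum_{b'}\ \sum_{0\ne d\le0}q\Z[q]\;\bd_{b'}[d].
\]
If $\operatorname{char}k=0$ or $\operatorname{char}k>p_0$, then $\bl_b=\dim_qL_b$. The simple objects of $\cO$ are then indexed by the pairs $(b,d)$ such that $\bl_b$ is non-zero on some parity object. The simple object $M$ indexed by $(b,d)$ has
\[
\dim M_\nu=\bl_b[d](x_0+\nu)\big|_{q=1}.
\]
\end{Theorem}

\begin{proof}
The sum is finite at each object. For uniqueness, consider the difference of two solutions, and take a maximal $d$ occurring in it. In winding number $d$ we obtain a symmetric combination of the balanced, linearly independent characters of the $\sL_{b'}$, with coefficients in $q\Z[q]$. All these coefficients must vanish.

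Let $\operatorname{char}k=0$, so that $\sT$ is mixed. Some shift of $L_b$ is balanced. Since $\sL_b$ is balanced, this shift is trivial. The module $\Delta_b$ is a quotient of the projective cover of $L_b$. By the last paragraph of the proof of Lemma \ref{lem:simples}, its other composition factors are grading shifts of modules $L_{b'}[d]$ with $0\ne d\le0$. Hence
\[
\bd_b\in\dim_qL_b+\sum_{b'}\sum_{0\ne d\le0}q\Z_{\ge0}[q]\,\dim_qL_{b'}[d].
\]
Inverting this unitriangular system shows that $\dim_qL_b$ has the required form.

By \eqref{eq:good} and \eqref{eq:delta}, the lowest degree in $\Delta_b(u)$ tends to $+\infty$ with $\wind(u)$. Since $L_b$ is balanced, it is supported in finitely many winding numbers. It can therefore be defined over a ring of integers with finitely many primes inverted. In all sufficiently large characteristics, the reductions of the $L_b$ and of the $\sL_b$ remain simple and pairwise non-isomorphic. The reductions of the $\sL_b$ exhaust the simple cyclotomic modules, because their number does not depend on the field. So $\bl_b=\dim_qL_b$ in these characteristics too.

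Apart from walls whose crossings are equal to $1$, the category $\sT$ depends only on $\mu$ and on the sequence of non-zero weights among $\lambda^{(1)},\dots,\lambda^{(n)}$. For given $\lambda$ there are finitely many such sequences. So one bound $p_0$ works for all $n$ and $\mathbf R$. The last assertions follow from Lemma \ref{lem:simples} and Theorem \ref{th:equiv}.
\end{proof}

\begin{Example}
Take $\mathfrak g=\mathfrak{sl}_2$, $\lambda=2\varpi$, $\mu=0$, with parameters at the positions $r$ and $n$, where $0<r<n$. There are two simple cyclotomic modules $\sL_1,\sL_2$, supported on $(\frac12,r)$ and on $(r,n)$. The function $\bd_2=\bl_2$ is the indicator function of $(r,n)$. The function $\bd_1$ takes the values $1,q,q^2,\dots$ on the intervals $(0,r),(r-n,0),(-n,r-n),\dots$. Hence $\bl_1=\bd_1-q\bd_2[-1]-q^2\bd_1[-1]$ is the indicator function of $(0,r)$. We recover the familiar dimensions $r$ and $n-r$ of the two simple modules in a block of $\mathfrak{sl}_2$.
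\end{Example}

\section{Quiver representations in parabolic bundles}\label{sec:moduli}

It remains to prove Theorem \ref{th:main}(2). Assume that $(\lambda,\mu)$ is good. Since $\sT$ is defined over $\Z$, we may take $k=\C$.

\subsection{The free locus}
Let $G=\prod GL_{m_i}$, $G'=\prod SL_{m_i}$ and
\[
N=\bigoplus_{i\text{ odd},\ j\sim i}\Hom(\C^{m_i},\C^{m_j})\ \oplus\ \bigoplus_i\Hom(\C^{\lambda_i},\C^{m_i}).
\]
Then $\sd(\xi)=\sum_\chi|\chi(\xi)|-\sum_\alpha|\alpha(\xi)|$, summing over the weights of $N$ and all roots of $G$. The weights of $N$ sum to zero on $Q$, which is the cocharacter lattice of $G'$.

Let $N^\circ\subset N$ be the set of points with closed $G'$-orbit and trivial stabilizer in $G'$. It is the preimage of an open set $X^\circ$ in $X=N/\!/G'$, and $N^\circ\to X^\circ$ is a $G'$-torsor by Luna's slice theorem.

\begin{Lemma}\label{lem:codim}
The complement of $N^\circ$ has codimension at least $2$.
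\end{Lemma}

\begin{proof}
The set $G\cdot N^{\xi\ge0}$ has codimension at least
\[
\mathsf c(\xi)=\#\{\chi:\chi(\xi)<0\}-\#\{\alpha:\alpha(\xi)<0\}.
\]
By the Hilbert--Mumford criterion, a point which is not $G'$-stable lies in such a set with $0\ne\xi\in Q$. There are finitely many of these sets. Let $\one_{A_1},\dots,\one_{A_K},-\one_{B_1},\dots,-\one_{B_L}$ be the layers of $\xi$. The space $N^{\xi\ge0}$ is contained in $N^{\xi'\ge0}$ if $\xi'$ is a layer, or if $\xi'=\one_{A_k}-\one_{B_l}$.

The sum of $\mathsf c$ over the layers is $\sd(\xi)/2\ge K+L$, and the inequality is strict if $(\ ,\ )$ is not semidefinite. So we are done unless the form is semidefinite and every layer has $\mathsf c=1$. In that case let $\mathsf e$ be the Euler form of the quiver, and let $\beta_k,\beta_l'$ be the dimension vectors of $A_k,B_l$. Counting weights gives
\[
\mathsf c(\one_{A_k}-\one_{B_l})=\mathsf c(\one_{A_k})+\mathsf c(-\one_{B_l})+\mathsf e(\beta_k,\beta'_l).
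\]
Since $\xi\in Q$, the sums $\sum\beta_k$ and $\sum\beta'_l$ are the same vector $\gamma$. So $\sum_{k,l}\mathsf e(\beta_k,\beta_l')=\frac12(\gamma,\gamma)\ge0$, and $\mathsf c(\one_{A_k}-\one_{B_l})\ge2$ for some $k,l$.

Finally, a stable point with non-trivial stabilizer is fixed by an element of finite order. It therefore has a non-zero direct summand without framing, and lies in $G\cdot N^{\one_A=0}$ for some $A\ne\emptyset$. This set has codimension at least $\sd(\one_A)\ge2$.
\end{proof}

\subsection{The moduli spaces}
Fix a slab $\{u:|\wt(u)_i|<C_0\text{ for all }i\}$ in $\R^m$. It is convex and $W_n$-stable, and the chambers meeting it form finitely many $W_n$-orbits. From now on all objects lie in this slab.

Let $C=\mathbb P^1$. The \textbf{standard chain} of an object $u$ consists of the bundles
\[
\bigoplus_{c_a=i}\cO_C\big(\lfloor(t-u_a)/n\rfloor\cdot0\big)\qquad(i\in I,\ t\in\R).
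\]
Let $\Bun_u$ be the stack of families $(\cV_i^t)$ of bundles which increase with $t$, agree away from $0$, have the same degrees as the standard chain, and are isomorphic to it near $0$. This is a stack of bundles with complete flags at $0$. It is smooth, and depends only on the $W_n$-orbit of the chamber of $u$.

Let $y_a$ be the first Chern class of the line by which the chain jumps at $t=u_a$. Put $\omega_{i,l}=\int_C\operatorname{ch}_l(\cV^0_i)$ for $2\le l\le m_i$. This class has degree $2l-2>0$. By \cite{AB,HS},
\begin{equation}\label{eq:AB}
H^*(\Bun_u)=\C[y_a,\omega_{i,l}].
\end{equation}

Define a framing chain $\mathcal W_i^t=\bigoplus_{j=1}^n\cO_C(\lfloor(t-j)/n\rfloor\cdot0)^{w_{i,j}}$, and fix a large integer $\kappa$. For $\cV\in\Bun_u$, let $\cN_\cV$ be the sheaf of collections of maps
\[
\cV_i^t\to\cV_j^t(\kappa\infty)\quad(i\text{ odd},\ j\sim i),\qquad\qquad\mathcal W_i^t\to\cV_i^t(\kappa\infty),
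\]
compatible for all $t$. This is a vector bundle. Away from $0$ it is the twist by $\kappa\infty$ of the bundle associated with $N$.

Let $\widehat\cM_u$ classify a chain $\cV\in\Bun_u$, a section $\theta\in H^0(C,\cN_\cV)$, and trivializations of the line bundles $\det\cV_i$ on $C\setminus0$. The torus $T=(\C^\times)^I$ acts by rescaling the trivializations.

Choose generators $f_1,\dots,f_s$ of $\C[N]^{G'}$ which are non-zero, homogeneous and $G$-semi-invariant. We allow the constant $1$, and arrange that $f_1,\dots,f_{s'}$ cut out $N\setminus N^\circ$. For an integer $e$ depending only on the slab, evaluation on $\theta$ gives $T$-equivariant maps
\[
\widehat\pi_u\colon\widehat\cM_u\to\BB=\bigoplus_jH^0\big(C,\cO_C(\kappa\deg f_j\cdot\infty+e\cdot0)\big).
\]
Let $\BB'\subset\BB$ be the open set where the first $s'$ components are not all zero. For $\mathbf b\in\BB'$, let $\defect(\mathbf b)$ be the degree of the divisor of their common zeros. This function is upper semicontinuous.

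\begin{Lemma}\label{lem:proper}
Over $\BB'$, the stack $\widehat\cM_u$ is an algebraic space and $\widehat\pi_u$ is proper. Two points of $\widehat\cM_u$ and $\widehat\cM_{u'}$ with the same image $\mathbf b\in\BB'$ are related by a unique rational isomorphism $\phi$ respecting $\theta$ and the trivializations. As maps between $\cV^0$ and $\cV'^0$, both $\phi$ and $\phi^{-1}$ have poles bounded by a divisor of degree at most $c(\defect(\mathbf b)+1)$, with $c$ independent of $\kappa$.
\end{Lemma}

\begin{proof}
At the generic point of $C$, the section $\theta$ lies in the torsor $N^\circ$. This gives the existence and uniqueness of $\phi$, and the absence of automorphisms. On $N^\circ\times_XN^\circ$, the entries of the element of $G'$ carrying one point to the other become polynomial after multiplication by a fixed power of any $f_j$ with $j\le s'$. At each point of $C$, choose the $j$ with the smallest order of vanishing. This bounds the poles, since at $0$ the section and the trivializations have poles of order bounded in terms of the slab.

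Finitely many homogeneous $G'$-equivariant polynomial maps $N\to\C^{m_i}$ span $\C^{m_i}$ at every point of $N^\circ$. So a fixed twist of $\cV_i^0$ is generically generated by global sections. These bundles therefore form a bounded family, and $\widehat\pi_u$ is of finite type over $\BB'$.

We check the valuative criterion. Suppose given a point of $\BB'$ over a discrete valuation ring $A$, and a lift over its fraction field. The generic point of the special fibre of $C_A$ maps to $X^\circ$. Pulling back $N^\circ$ gives the unique extension of the bundles and of $\theta$ over that point. The bundles are now defined outside finitely many closed points of the regular surface $C_A$. Hence they extend uniquely as vector bundles, and the maps and trivializations extend by normality. The successive quotients in the chain have projective dimension one and are supported on $\{0\}\times\operatorname{Spec}A$. So they are flat over $A$, as required.
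\end{proof}

Let $\BB^\circ\subset\BB'$ be a $T$-stable open set, let $D$ be an integer, and put $\mathbb E=(\C^{D+1}\setminus0)^I$. Define
\[
\pi_u\colon\ \cM_u=\big(\widehat\pi_u^{-1}(\BB^\circ)\times\mathbb E\big)/T\ \longrightarrow\ \mathcal B=(\BB^\circ\times\mathbb E)/T .
\]

\begin{Proposition}\label{prop:model}
For every $D$ we can choose $\kappa$ and $\BB^\circ$ so that the following hold.
\begin{enumerate}
\item For any points of $\cM_u$ and $\cM_{u'}$ with the same image, $H^1(C,\cN_\cV\cap\cN_{\cV'})=0$, where the intersection is taken using $\phi$.
\item Each $\cM_u$ is a smooth variety, and $\pi_u$ is projective. There is a relatively ample class $\eta_u$ equal to $-\sum_{m_i\ge2}m_i\omega_{i,2}$ plus a linear form in the $y_a$.
\item The map $H^*(\Bun_u)\to H^*(\cM_u)$ is injective in degrees at most $2D$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\Bun_u^{\le h}$ be the open substack where the line bundle summands of every $\cV_i^0$ have degrees in $[-h,h]$. Choose $h$ so that its complement has codimension greater than $D$, for every $u$. Choose a large $r$, put $h'=h+c(r+1)$, and then choose $\kappa$ large in terms of $r$ and $h'$.

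Let $\BB^\circ$ consist of the points $\mathbf b\in\BB'$ with $\defect(\mathbf b)\le r$ whose fibres, for every $u$, lie over $\Bun_u^{\le h'}$. This set is open by properness. By Lemma \ref{lem:proper}, the summands of $\cN_\cV\cap\cN_{\cV'}$ have degree at least $\kappa$ minus a constant depending only on $r$ and $h'$. This proves (1).

In particular, $\cM_u$ is open in a vector bundle over an open substack of $\Bun_u$, so it is smooth. On a fibre of $\pi_u$, all the bundles $\cV_i^t$ in one period lie between two fixed bundles. So the fibre maps injectively to a product of Grassmannians. The product of the line bundles $\det R\Gamma(\cV_i^t)^{-1}$ over one period is the pullback of a Pl\"ucker bundle. It is therefore ample on the fibres, and hence relatively ample. By Grothendieck--Riemann--Roch its Chern class has the stated form. This proves (2).

For (3), note that by Lemma \ref{lem:proper} a point over $\Bun_u^{\le h}$ with defect at most $r$ maps to $\BB^\circ$. So it suffices to show, for each $\cV\in\Bun_u^{\le h}$, that the remaining sections $\theta$ have codimension greater than $D$ in $H^0(\cN_\cV)$. As $\kappa$ is large, we may prescribe the jets of $\theta$ freely along any divisor whose degree is bounded in terms of $r$ and $D$. There are two cases.

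In the first case, $\theta$ leaves $N^\circ$ at $D+1$ or more points of $C\setminus0$. By Lemma \ref{lem:codim} this has codimension at least $(D+1)(2-1)$.

In the second case, the common zeros are supported at no more than $D+1$ points. Then $f_1(\theta)$ vanishes to order at least $r/(D+1)$ at one of them. Now the arcs in $N$ on which $f_1$ vanishes to order at least $l$ have codimension at least $l/\deg f_1$. To see this, make $f_1$ monic in one coordinate and fix the other coordinates. The chosen coordinate must then agree to order $l/\deg f_1$ with one of finitely many Puiseux roots. Letting the point move, or taking it to be $0$, changes this bound only by a constant. So the codimension exceeds $D$ when $r$ is large.
\end{proof}

\section{The cylindrical KLRW category is mixed}\label{sec:mixed}

\subsection{The convolution algebra}
Choose representatives $u$ for the $W_n$-orbits of chambers in the slab. Put
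\[
\mathbf T=\bigoplus_{u,u'}\sT(u,u'),\qquad\mathcal L=\bigoplus_u\pi_{u*}\C[\dim\cM_u],\qquad\cZ=\bigsqcup_{u,u'}\cM_u\times_{\mathcal B}\cM_{u'} .
\]
By \cite[\S8.6]{CG}, the finite dimensional graded algebra $E=\operatorname{Ext}^*(\mathcal L,\mathcal L)$ is $H^\BM_*(\cZ)$ with the convolution product. The decomposition theorem \cite{BBD} writes $\mathcal L=\bigoplus_SM_S\otimes S$, with distinct simple perverse sheaves $S$ and graded vector spaces $M_S$. Then $E/\rad E=\prod_S\End(M_S)$.

Let $\eta=\sum_u\eta_u\in E$. By the relative hard Lefschetz theorem \cite{BBD}, the map $\eta^l$ is an isomorphism from degree $-l$ to degree $l$ of each $M_S(u)$. So the modules $M_S$ are balanced. Since Ext groups between perverse sheaves vanish in negative degrees, $E$ is mixed.

To each generator of $\sT$ we attach an element of $E$ of the same degree, as in \cite{VV11}.
\begin{itemize}
\item The variable $y_a$ gives the class $y_a$. A group element gives the identification $\cM_u=\cM_{gu}$.
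\item Across a matter wall, one of $\cM_u,\cM_{u'}$ is the zero locus in the other of a section of a vector bundle. This section is transversal by Proposition \ref{prop:model}(1), and the Euler class is the label of the wall up to sign. We use pushforward for the crossing equal to the label, and restriction for the crossing equal to $1$.
\item Across a root wall, $\cM_u$ and $\cM_{u'}$ are $\mathbb P^1$-bundles over the space obtained by forgetting one term of the chain. We use pushforward followed by pullback.
\item Across any other wall, the two spaces coincide.
\end{itemize}
Let $\bar T\subset E$ be the subalgebra generated by these elements. They are all correspondences which change the chain only at $0$.

Regard $\omega_{i,l}$ as an element of $E$ by summing over $u$. The bundle $\cV^0$ changes only when we cross a wall $x_a\in n\Z$. It then changes by a skyscraper sheaf, so $\omega_{i,l}$ changes by $\pm y_a^{l-1}/(l-1)!$. At a root wall, $\omega_{i,l}$ is pulled back from the base of the $\mathbb P^1$-bundle. Therefore
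\begin{equation}\label{eq:derivation}
[\omega_{i,l},\bar T]\subset\bar T,\qquad[\eta,\bar T]\subset\bar T .
\end{equation}

\begin{Lemma}\label{lem:quotient}
Given $D_0$, if $D$ is large enough then $\mathbf T$ has a graded quotient, with kernel in degrees greater than $D_0$, which is also a quotient of $\bar T$.
\end{Lemma}

\begin{proof}
Put $\tilde\omega_{i,l}=\omega_{i,l}+\sum_{c_a=i}\lceil u_a/n\rceil\,y_a^{l-1}/(l-1)!$. These classes are unchanged across non-root walls. By \eqref{eq:AB}, they identify every $H^*(\Bun_u)$ with one polynomial ring $H=P[\tilde\omega_{i,l}]$. The group $W_n$ acts on $H$, with
\[
t_{n\xi}(\tilde\omega_{i,l})=\tilde\omega_{i,l}-\sum_{c_a=i}\xi_a\,y_a^{l-1}/(l-1)! .
\]
This action is faithful, as we see by taking $l=2$. Distinct automorphisms of a field are linearly independent, so $\mathbf T$ acts faithfully on $\bigoplus_uH$.

The generators of $\bar T$ act on the image of $\bigoplus_uH$ in $\bigoplus_uH^*(\cM_u)$ by Euler classes, restrictions and Demazure operators. Up to sign, these are the operators of the corresponding generators of $\sT$. By Proposition \ref{prop:basis} and convexity of the slab, those generators generate $\mathbf T$. So $\bar T$ and $\mathbf T$ act on this image through the same algebra.

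The part of $\mathbf T$ in degrees at most $D_0$ is finite dimensional. It therefore acts faithfully on the part of $\bigoplus_uH$ below some degree. Now apply Proposition \ref{prop:model}(3).
\end{proof}

\subsection{The pure part}
The group $H_j^\BM$ of a complex variety has weights at least $-j$. We call its subspace of weight $-j$ the \textbf{pure part}. We use two standard consequences of mixed Hodge theory \cite{PS}. Restriction to an open subset is surjective on pure parts. Its kernel is the image of the pure part of the closed complement.

Let $E^\pure$ be the pure part of $E$. It is a subalgebra containing $\bar T$ and $\eta$. Deligne's splitting of the weight filtration is functorial and compatible with tensor products. So it gives a non-negative algebra grading of $E$, by weight plus homological degree, with $E^\pure$ in degree zero. The positive part is a nilpotent ideal. Hence
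\begin{equation}\label{eq:pure}
E^\pure\to\prod_S\End(M_S)\quad\text{is surjective.}
\end{equation}

\begin{Proposition}\label{prop:filtration}
There is a filtration $\bar T=E_0\subset E_1\subset\dots\subset E^\pure$ by graded $\bar T$-bimodules, such that each $E_j/E_{j-1}$ with $j\ge1$ is generated by one homogeneous element of positive degree which commutes with $\bar T$.
\end{Proposition}

\begin{proof}
\emph{Step 1: a stratification.} By Lemma \ref{lem:proper}, a point of $\cZ$ is a pair of chains $\cV,\cV'$, a Hecke modification $\phi$ between them, a section of $\cN_\cV\cap\cN_{\cV'}$, and the vector coming from $\mathbb E$. At each point of $C\setminus0$, the relative position of the bundles is a dominant element of $Q$. Let $\tau=\{\xi^1,\dots,\xi^K\}$ be the multiset of non-zero relative positions. Only finitely many $\tau$ occur.

Let $\cZ^\tau$ be the locus of type $\tau$. Under specialization, the relative positions can decrease, and the points can collide with each other or with $0$. Order the types first by $\sum\langle\rho,\xi^j\rangle$ and then by $K$, breaking ties arbitrarily. The unions $\cZ^{\le\tau}$ are then closed.

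The generators of $\bar T$ act on both sides of $H^\BM_*(\cZ^{\le\tau})$ and of $H^\BM_*(\cZ^\tau)$, compatibly with restriction. So $E^\pure$ has a bimodule filtration whose subquotients are quotients of the pure parts of the $H^\BM_*(\cZ^\tau)$.

The relative position at $0$ of chains of types $u$ and $u'$ is recorded by a point $v\in W_nu'$. This means that in a common basis they are the standard chains of $u$ and $v$. Let $\cZ^\tau(u,v)$ be the corresponding stratum.

Let $\mathcal H^\tau_u$ be the stack of chains of type $u$ together with a modification of type $\tau$ away from $0$. Adding the modification at $0$ gives a bundle of Schubert cells over $\mathcal H_u^\tau$. By Proposition \ref{prop:model}(1), the stratum $\cZ^\tau(u,v)$ is open in a vector bundle over an open part of this bundle of cells. So it is smooth, and its pure cohomology is spanned by pullbacks from $\mathcal H^\tau_u$.

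After ordering the $K$ points, $\mathcal H^\tau_u$ is an iterated affine bundle over a product of partial flag bundles. The base is the product of $\Bun_u$ with an open subset of $\mathbb A^K$. By \eqref{eq:AB}, the pure cohomology of $\mathcal H_u^\tau$ is therefore spanned by the products of monomials in $y_a$ and $\omega_{i,l}$ with classes $\gamma$. Here $\gamma$ is a homogeneous polynomial in the Chern classes of the flags at the $K$ points, invariant under reordering points of equal type.

\emph{Step 2: central elements.} For each such $\gamma$ put $z_\gamma=\sum_u\gamma\cap[\cZ^\tau(u,u)]$. The stratum $\cZ^\tau(u,u)$ is closed in $\cZ^\tau$, and consists of the pairs which agree near $0$.

The element $z_\gamma$ commutes with the generators of $\bar T$. This is clear for the $y_a$ and for the identifications. At a matter wall, the smaller of $\cZ^\tau(u,u)$ and $\cZ^\tau(u',u')$ is the preimage in the larger of the smaller moduli space, under either projection. This preimage is transversal by Proposition \ref{prop:model}(1). At a root wall, both strata are base changes, under either projection, of the same correspondence between the bases of the $\mathbb P^1$-bundles. In each case the two products are $\gamma$ capped with the class of the same smooth variety.

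A point with relative position $\xi$ contributes $1$ to the dimension of $\cZ^\tau(u,u)$ for its location, and $\frac12\sum_\alpha|\alpha(\xi)|$ for the modification. It imposes $\frac12\sum_\chi|\chi(\xi)|$ conditions on the section. Hence
\begin{equation}\label{eq:degree}
\deg z_\gamma=\deg\gamma+\sum_{j=1}^K\big(\sd(\xi^j)-2\big).
\end{equation}
By \eqref{eq:good} this is positive unless $\tau=\emptyset$ and $\gamma$ is constant.

\emph{Step 3: generation.} Let $\psi$ be the product of the generators along a minimal gallery from $u$ to $v$. Let $\gamma'$ be any class pulled back from $\mathcal H_u^\tau$. We claim that $\psi\cdot(\gamma'\cap[\cZ^\tau(u,u)])$ is supported on $\cZ^\tau(u,v)$ and on strata whose Schubert cells at $0$ have smaller dimension. We also claim that it restricts to $\pm\gamma'\cap[\cZ^\tau(u,v)]$.

We argue by induction on the gallery. Let its last step go from $v_1$ to $v_2$, so that $u$ and $v_1$ lie on the same side of the wall.
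\begin{itemize}
\item At a root wall, $\cZ^\tau(u,v_1)$ maps isomorphically to the stratum obtained by forgetting one term of the second chain. The stratum $\cZ^\tau(u,v_2)$ is open in the preimage of that stratum.
\item At a matter wall where the sheaf $\cN$ grows, its intersection with $\cN_\cV$ is unchanged. So the two strata are equal.
\item At a matter wall where $\cN$ shrinks, the intersection shrinks by the same length. So $\cZ^\tau(u,v_2)$ is cut out transversally in $\cZ^\tau(u,v_1)$, by Proposition \ref{prop:model}(1).
\end{itemize}
This proves the claim.

Induction on the dimension of the cell now shows that the pure part of $H^\BM_*(\cZ^\tau)$ is generated as a bimodule by the elements $z_\gamma\,\omega$, where $\omega$ is a monomial in the $\omega_{i,l}$. By Step 2 and \eqref{eq:derivation}, such an element commutes with $\bar T$ modulo the bimodule generated by elements with monomials of smaller degree. We adjoin these elements one at a time, in order of increasing $\tau$ and then of increasing degree of $\omega$. The first is the identity. All the others have positive degree by \eqref{eq:degree}.
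\end{proof}

\subsection{Proof of Theorem \ref{th:main}(2)}
Call the average of the degrees in a finite dimensional graded vector space its \textbf{centre}. Each $M_S$ has centre $0$.

\begin{Lemma}\label{lem:restrict}
The modules $M_S$ are simple and pairwise non-isomorphic over $\bar T$.
\end{Lemma}

\begin{proof}
Let $L\subset M_S$ be a simple graded submodule for the algebra generated by $\bar T$ and $\eta$. We first show that $L$ is simple over $\bar T$.

Let $J=\rad\bar T$. By \eqref{eq:derivation}, $\operatorname{ad}\eta$ is a derivation of $\bar T$. In characteristic zero, a derivation of a finite dimensional algebra preserves the radical. So $JL$ is stable under $\eta$, and hence $JL=0$. The induced derivation of the semisimple algebra $\bar T/J$ is inner, given by an element $\eta_0$ of degree $2$. On $L$, the operator $\eta-\eta_0$ commutes with $\bar T$, and so also with $\eta$. It is nilpotent, so it vanishes by Schur's lemma. Thus $L$ is simple over $\bar T$.

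The subspace $L$ is stable under $\eta$. By hard Lefschetz, $\eta^l$ embeds its degree $-l$ part in its degree $l$ part. So $L$ has non-negative centre.

By \eqref{eq:pure} we have $M_S=E^\pure L$. By Proposition \ref{prop:filtration}, each subquotient $E_jL/E_{j-1}L$ with $j\ge1$ is either zero or isomorphic to $q^cL$ with $c>0$. If any of them were non-zero, $M_S$ would have positive centre. Hence $M_S=L$.

Suppose that $M_S\cong M_{S'}$ over $\bar T$ with $S\ne S'$. We may take the isomorphism to be homogeneous, and then it has degree zero since both centres are $0$. Its graph $L$ generates $M_S\oplus M_{S'}$ over $E^\pure$, by \eqref{eq:pure}. Proposition \ref{prop:filtration} then gives a composition factor $q^cL$ with $c>0$. This is impossible, since both composition factors have centre $0$.
\end{proof}

By Lemma \ref{lem:restrict}, $\bar T$ surjects onto $E/\rad E$. So the graded simple $\bar T$-modules are the shifts of the balanced modules $M_S$, and a primitive idempotent $\epsilon$ of $\bar T$ stays primitive in $E$. The composition factors of $\bar T\epsilon$ occur among those of $E\epsilon$, with the same head. Since $E$ is mixed, so is $\bar T$.

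The algebra $\mathbf T$ is bounded below and has finite dimensional graded pieces. Elements of sufficiently high degree therefore generate an ideal in positive degrees, which lies in the graded radical. In particular, $\mathbf T$ has finitely many graded simple modules up to shift, all finite dimensional. Whether $\mathbf T$ is mixed depends only on these modules and on the spaces $\epsilon'\mathbf T\epsilon$, for primitive idempotents $\epsilon,\epsilon'$, in degrees below some bound $D_0$. This bound depends only on $\mathbf T$. By Lemma \ref{lem:quotient}, for large $D$ these data agree with those of a quotient of the mixed algebra $\bar T$. So $\mathbf T$ is mixed.

Finally, any finite set of objects lies in a slab. A graded simple $\sT$-module restricts to a simple module or to zero on each slab, and a balanced shift is unique when it exists. Multiplicities in projective covers can also be computed on a slab. Hence $\sT$ is mixed. This completes the proof of Theorem \ref{th:main}.\qed

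\begin{thebibliography}{KTWWY}

\bibitem[AJS]{AJS} H.~H. Andersen, J.~C. Jantzen and W.~Soergel, \emph{Representations of quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque 220 (1994).

\bibitem[AB]{AB} M.~Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BM]{BM} R.~Bezrukavnikov and I.~Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. 178 (2013).

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[FFKM]{FFKM} B.~Feigin, M.~Finkelberg, A.~Kuznetsov and I.~Mirkovi\'c, \emph{Semi-infinite flags II. Local and global intersection cohomology of quasimaps' spaces}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).

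\bibitem[FT]{FT} M.~Finkelberg and A.~Tsymbaliuk, \emph{Multiplicative slices, relativistic Toda and shifted quantum affine algebras}, Progr. Math. 330 (2019).

\bibitem[GT]{GT} S.~Goodwin and L.~Topley, \emph{Restricted shifted Yangians and restricted finite $W$-algebras}, arXiv:1903.03079.

\bibitem[HS]{HS} J.~Heinloth and A.~Schmitt, \emph{The cohomology rings of moduli stacks of principal bundles over curves}, Doc. Math. 15 (2010).

\bibitem[KLLPW]{KLLPW} J.~Kamnitzer, A.~Labelle, A.~Leroux-Lapierre, T.~Pinet and A.~Weekes, \emph{Category $\cO$ for truncated shifted Yangians and the bi-infinite Bott--Samelson variety}, arXiv:2607.04480.

\bibitem[KTWWY]{KTWWY} J.~Kamnitzer, P.~Tingley, B.~Webster, A.~Weekes and O.~Yacobi, \emph{On category $\cO$ for affine Grassmannian slices and categorified tensor products}, Proc. Lond. Math. Soc. 119 (2019).

\bibitem[KWWY]{KWWY} J.~Kamnitzer, B.~Webster, A.~Weekes and O.~Yacobi, \emph{Lie algebra actions on module categories for truncated shifted Yangians}, arXiv:2203.12429.

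\bibitem[Ku]{Kuz} A.~Kuznetsov, \emph{Laumon's resolution of Drinfeld's compactification is small}, Math. Res. Lett. 4 (1997).

\bibitem[Lo]{Losev} I.~Losev, \emph{On modular categories $\cO$ for quantized symplectic resolutions}, arXiv:1712.07726.

\bibitem[PS]{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[VV1]{VV11} M.~Varagnolo and E.~Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. 659 (2011).

\bibitem[VV2]{VV25} M.~Varagnolo and E.~Vasserot, \emph{Representations of shifted affine quantum groups and Coulomb branches}, arXiv:2503.06262.

\bibitem[We1]{WebCB} B.~Webster, \emph{Canonical bases and higher representation theory}, Compos. Math. 151 (2015).

\bibitem[We2]{WebKI} B.~Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. 250 (2017).

\bibitem[We3]{WebI} B.~Webster, \emph{Coherent sheaves and quantum Coulomb branches I: tilting bundles from integrable systems}, arXiv:1905.04623.

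\bibitem[We4]{WebII} B.~Webster, \emph{Coherent sheaves and quantum Coulomb branches II: quiver gauge theories and knot homology}, arXiv:2211.02099.

\bibitem[Yu]{Yun} Z.~Yun, \emph{Global Springer theory}, Adv. Math. 228 (2011).

\end{thebibliography}

\end{document}
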